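\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\K}{\mathcal K_*}
\newcommand{\oH}{\overline H}
\newcommand{\ou}{\overline u}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization from linear initial data]{Homogenization of HJ equations from linear initial data: a proof by subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, viscous Hamilton-Jacobi equation, non-convex Hamiltonian.}
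\subjclass[2020]{35B27, 35D40, 35F21.}

\begin{abstract}
Extending an observation of Lions, Papanicolaou and Varadhan, Davini and Kosygina showed that a viscous or non-viscous Hamilton-Jacobi (HJ) equation homogenizes for all uniformly continuous initial data once it does so for linear ones. We give a simpler proof. The difference between an arbitrary solution and a solution with linear datum satisfies an inequality from which the oscillating Hamiltonian has disappeared, so that ordinary stability yields the effective equation. The continuity of the effective Hamiltonian, formerly an assumption, comes out of the same inequality. We also shorten the application to non-convex Hamiltonians in one space dimension.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the limit as $\eps\to0^+$ of the viscosity solutions of
\begin{equation}\label{HJe}\tag{HJ$_\eps$}
\partial_tu^\eps-\eps\tr\Big(A\Big(\frac x\eps\Big)D^2u^\eps\Big)+H\Big(\frac x\eps,Du^\eps\Big)=0\quad\text{in }Q:=(0,+\infty)\times\R^d .
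\end{equation}
The matrix $A\ge0$ may degenerate or vanish, $H$ need not be convex, and no periodicity is assumed. Equation \eqref{HJe} \emph{homogenizes} if there is a continuous $\oH$ such that, for each uniformly continuous initial datum, $u^\eps$ tends locally uniformly to the solution of
\begin{equation}\label{eff}
\partial_t\ou+\oH(D\ou)=0\quad\text{in }Q
\end{equation}
with that datum. A necessary condition is that the solutions $u^\eps_\theta$ starting from $\langle\theta,x\rangle$ satisfy, for every $\theta\in\R^d$,
\begin{equation}\label{lin}
u^\eps_\theta(t,x)\longrightarrow\ell_\theta(t,x):=\langle\theta,x\rangle-t\oH(\theta)\quad\text{locally uniformly in }\overline Q .
\end{equation}

For $A\equiv0$, the sufficiency of \eqref{lin} was noticed by Lions, Papanicolaou and Varadhan \cite{LPV}, who used the finite speed of propagation. For periodic second order equations it is contained in the work of Alvarez and Bardi \cite{AB}. The general statement is the main theorem of Davini and Kosygina \cite[Theorem 3.1]{DK}. It requires either that each $u_\theta:=u^1_\theta$ be Lipschitz in $x$, condition (L), or that $H$ be uniformly continuous in $p$, condition (H3). The reduction to linear data is by now a routine step in stochastic homogenization, see for instance \cite{DSZ,Jin}.

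The proof in \cite{DK} adapts Evans's perturbed test function method \cite{Ev}. It calls on comparison theorems from the literature at three places: for \eqref{HJe} in the whole space, for \eqref{HJe} in small cylinders, and for \eqref{eff}. It also uses a regularity theorem for coercive first order equations, and an approximation argument based on $L^\infty$-contraction. The non-coercive first order version in \cite{DSZ} follows the same route, and we know of no other proof in the viscous case.

Our argument is to subtract first and pass to the limit afterwards. The function $z=u^\eps-u^\eps_\theta$ satisfies
\[
\partial_tz-\eps\tr\big(A(x/\eps)D^2z\big)\le m_\theta(|Dz|),
\]
where $m_\theta$ is a modulus of continuity of $H$ in $p$. Nothing is left to homogenize here, since the only oscillating coefficient tends to zero uniformly. Hence the upper limit $u^*$ of $u^\eps$ satisfies
\[
\partial_tu^*+\oH(\theta)\le m_\theta(|Du^*-\theta|)\qquad\text{for every }\theta\in\R^d,
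\]
and the choice $\theta=Du^*$ gives the subsolution half of \eqref{eff}. The other half is symmetric. Two short lemmas, one on barriers and one on differences, justify these steps. The same two lemmas then give convergence, uniqueness and the uniform continuity of $\ou$. We quote only the Crandall-Ishii lemma and the stability of viscosity solutions. No comparison, existence or regularity theorem is imported, neither coercivity nor contraction is needed, and the continuity of $\oH$ becomes a conclusion.

Condition (H3) calls for a comment. In that case \cite{DK} appeals to \cite[Theorem 3.3 and Section 5.C]{CIL}, which require a structure condition on the dependence of $H$ on $x$ that is not among the stated hypotheses. If this condition is granted, our lemma on differences covers (H3) with no further work (Remark \ref{rem structure}). To obtain the theorem exactly as stated, we add an elementary argument which does without it.

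The application in \cite{DK} concerns one dimensional Hamiltonians which are independent of $x$ at finitely many values of $p$. It rests on the preservation of monotonicity, obtained there by smoothing the coefficients, invoking parabolic regularity and differentiating the equation. We derive this property directly from the definition of viscosity solution, and we need no induction on the number of such values.

Several of the ideas are borrowed. Setting $u^\eps$ against $u^\eps_\theta$, with $\theta$ the gradient of a test function, comes from \cite{Ev,AB,DK}. What changes here is that stability does the work of the perturbed supersolution and of the local comparison. Inequalities for the difference of two viscosity solutions are a known device in uniqueness proofs, see \cite{BBP}, and the computation behind ours is the usual one, as in \cite{CIL} or \cite[Proposition 1.4]{D}. Describing a solution by inequalities relative to a family of special solutions is in the spirit of Kruzhkov \cite{Kr}. The argument for (H3) combines the local modification in Ishii's version of Perron's method \cite{Is} with the familiar time discretization of obstacle problems. The proof of monotonicity is an instance of the classical two-point maximum principle.

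Section \ref{sec prelim} contains the assumptions and the two lemmas. The theorem is proved in Section \ref{sec main}, and the application is treated in Section \ref{sec appl}.

\section{Preliminaries}\label{sec prelim}

Derivatives $D$, $D^2$ are taken in $x$, and $\UC$ stands for uniformly continuous. A \emph{strip} is a set $[0,T]\times\R^d$. Subsolutions, supersolutions and solutions are meant in the viscosity sense. They are real valued and, respectively, upper semicontinuous, lower semicontinuous and continuous, up to $t=0$ whenever initial values are mentioned.

The assumptions are those of \cite{DK}. We have $A=\sigma^T\sigma$ and, for some $\Lambda>0$ and the Euclidean norm on matrices,
\begin{itemize}
\item[(A1)] $|\sigma(x)|\le\Lambda$ for all $x$;
\item[(A2)] $|\sigma(x)-\sigma(y)|\le\Lambda|x-y|$ for all $x,y$;
\item[(H1)] $H\in\UC(\R^d\times B_R)$ for all $R>0$;
\item[(H2)] $\alpha(|p|)\le H(x,p)\le\beta(|p|)$, with $\alpha,\beta$ continuous, nondecreasing and unbounded.
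\end{itemize}
The next condition is assumed only where we say so:
\begin{itemize}
\item[(H3)] $H(x,\cdot)$ is uniformly continuous on $\R^d$, uniformly in $x$.
\end{itemize}
Put
\[
\mu_\kappa(r):=\sup\big\{|H(x,p+q)-H(x,p)|\,:\,x\in\R^d,\ |p|\le\kappa,\ |q|\le r\big\}.
\]
This function is finite, continuous, nondecreasing and zero at $r=0$. That follows from (H1) if $\kappa<\infty$, and from (H3) if $\kappa=\infty$. We also fix $\rho(x):=\sqrt{1+|x|^2}$, for which $|D\rho|\le1$ and $0\le\tr(AD^2\rho)\le\Lambda^2$.

The coefficients of \eqref{HJe} satisfy hypotheses of the same form as $A$ and $H$, \emph{with the same functions $\mu_\kappa$}. Statements about (HJ$_1$) therefore apply to \eqref{HJe}.

\begin{definition}
For $g\in\UC(\R^d)$, let $\K(g)$ be the set of functions $u:\overline Q\to\R$ such that, for each $a>0$, $|u(t,x)-g(x)|\le a+M_at$ on $\overline Q$ for some $M_a$. The Cauchy problem is \emph{well posed} if, for every $g\in\UC(\R^d)$, exactly one solution of (HJ$_1$) lies in $\K(g)$. We call it the solution with datum $g$.
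\end{definition}

This is implied by the $\K$-well-posedness of \cite[Definition 2.2]{DK}, which asks in addition for $L^\infty$-contraction. The scaling $u\mapsto\eps u(\cdot/\eps,\cdot/\eps)$ transfers well-posedness to \eqref{HJe} and maps $u_\theta$ to $u^\eps_\theta$.

We quote two facts from \cite{CIL}.

\smallskip
\noindent\emph{Stability} \cite[Lemma 6.1 and Remark 6.3]{CIL}. Let $v^\eps$ be locally equibounded subsolutions of $F^\eps=0$, where the continuous operators $F^\eps$ tend to $F$ locally uniformly. Then the upper limit $v^*(\xi):=\limsup_{\eps\to0,\,\eta\to\xi}v^\eps(\eta)$ is a subsolution of $F=0$. The same holds for supersolutions and the lower limit $v_*$.

\smallskip
\noindent\emph{Crandall-Ishii lemma} \cite[Theorem 3.2]{CIL}. Let $v$ and $-w$ be upper semicontinuous in an open subset of $\R^N$, and let $v(\xi)-w(\eta)-\frac n2|\xi-\eta|^2$ have a local maximum at $(\xi,\eta)$. Then there are symmetric matrices $X,Y$ such that $(n(\xi-\eta),X)\in\overline J^{2,+}v(\xi)$, $(n(\xi-\eta),Y)\in\overline J^{2,-}w(\eta)$, and
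\begin{equation}\label{CI}
\langle Xe,e\rangle-\langle Ye',e'\rangle\le3n|e-e'|^2\qquad\text{for all }e,e'\in\R^N .
\end{equation}

We begin with barriers. Neither of our two lemmas uses (H2).

\begin{lemma}\label{lem barrier}
Assume {\rm(A1)} and {\rm(H1)}. Let $f\in C^2(\R^d)$ satisfy $|Df|\le\kappa<\infty$ and $\tr(AD^2f)-H(\cdot,Df)\le M$. If $v$ is a subsolution of {\rm(HJ$_1$)}, $v(0,\cdot)\le f$, and $v-f$ is bounded above on strips, then $v\le f+Mt$.
\end{lemma}

\begin{proof}
Fix $T,\delta>0$ and let $\phi:=f+Mt+\lambda\rho+\delta/(T-t)$. For small $\lambda>0$,
\[
\partial_t\phi-\tr(AD^2\phi)+H(x,D\phi)\ge\delta/T^2-\lambda\Lambda^2-\mu_\kappa(\lambda)>0 .
\]
So the maximum of $v-\phi$ on $[0,T)\times\R^d$, which is attained, is attained at $t=0$. Thus $v\le\phi$. Let $\lambda\to0$ and then $\delta\to0$.
\end{proof}

\begin{cor}\label{cor barrier}
Assume {\rm(A1)} and {\rm(H1)-(H2)}. Let $g,g_0\in\UC(\R^d)$, $a>0$, $\eps\le1$, and let $u\in\K(g_0)$ solve \eqref{HJe}. Then
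\[
g_0\le g\ \Longrightarrow\ u\le g+a+Mt,\qquad\quad g_0\ge g\ \Longrightarrow\ u\ge g-a-Mt,
\]
where $M$ depends only on $a$, on a modulus of continuity of $g$, and on $d,\Lambda,\alpha,\beta$.
\end{cor}

\begin{proof}
Mollifying $g+a/2$ gives $f$ with $g\le f\le g+a$, whose first and second derivatives are bounded in terms of $a$, $d$ and the modulus. Apply Lemma \ref{lem barrier}. For the lower bound, argue in the same way with $-u$ and the Hamiltonian $-H(x,-p)$.
\end{proof}

The second lemma concerns differences.

\begin{lemma}\label{lem diff}
Assume {\rm(A1)-(A2)} and {\rm(H1)}. Let $v$ be a subsolution and $w$ a supersolution of {\rm(HJ$_1$)}, one of which is $\kappa$-Lipschitz in $x$. Then $z=v-w$ satisfies, in the viscosity sense,
\begin{equation}\label{diff}
\partial_tz-\tr(A(x)D^2z)\le\mu_\kappa(|Dz|)\quad\text{in }Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C^2$, and let $v-w-\phi$ have a strict maximum over a closed ball $B\subset Q$ at its center $\xi_0$. Let $\xi_n=(t,x)$ and $\eta_n=(s,y)$ maximize $(v-\phi)(\xi)-w(\eta)-\frac n2|\xi-\eta|^2$ over $B\times B$. As usual, $\xi_n,\eta_n\to\xi_0$ and $n|\xi_n-\eta_n|^2\to0$. Write $n(\xi_n-\eta_n)=(b,p)$. For large $n$, the Crandall-Ishii lemma applied to $v-\phi$ and $w$ gives
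\[
b+\partial_t\phi-\tr\big(A(x)(X+D^2\phi)\big)+H(x,p+D\phi)\le0\le b-\tr(A(y)Y)+H(y,p).
\]
Here $X,Y$ denote the spatial blocks, and the derivatives of $\phi$ are taken at $\xi_n$. Summing \eqref{CI} over the rows of $\sigma(x)$ and $\sigma(y)$, we get $\tr(A(x)X)-\tr(A(y)Y)\le3n\Lambda^2|x-y|^2\to0$. One of $p$, $p+D\phi$ has norm at most $\kappa$, so
\begin{equation}\label{last}
\partial_t\phi-\tr(A(x)D^2\phi)\le\mu_\kappa(|D\phi|)+H(y,p)-H(x,p)+o(1).
\end{equation}
Since $p$ stays bounded, $H(y,p)-H(x,p)\to0$ by (H1). Let $n\to\infty$.
\end{proof}

Together, the two lemmas give a comparison principle which covers \eqref{eff}.

\begin{cor}\label{cor comp}
Assume {\rm(A1)-(A2)} and {\rm(H1)}. Let $v$ be a subsolution and $w$ a supersolution of {\rm(HJ$_1$)} with $v(0,\cdot)\le g\le w(0,\cdot)$, where $g\in\UC(\R^d)$ and $v-g$, $g-w$ are bounded above on strips. Then $v\le w$ in each of the following cases:
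\begin{itemize}
\item[(i)] $v$ or $w$ is $\kappa$-Lipschitz in $x$ for some $\kappa$;
\item[(ii)] $A\equiv0$ and $H$ does not depend on $x$.
\end{itemize}
\end{cor}

\begin{proof}
(i) By \eqref{diff}, Lemma \ref{lem barrier} applies to $v-w$ with the Hamiltonian $-\mu_\kappa(|p|)$, $f=0$ and $M=0$.

(ii) Given $a>0$, take $\kappa\ge1$ with $g(x+y)\le g(x)+a+(\kappa-1)|y|$ for all $x,y$, and put $\tilde v(t,x):=\sup_y\{v(t,x+y)-\kappa|y|\}$. On a strip the term in braces is at most $g(x)+C-|y|$. So the supremum is attained and $\tilde v$ is upper semicontinuous. It is $\kappa$-Lipschitz in $x$. It is a subsolution, because at each point a translate of $v$, minus a constant, touches it from below. As $\tilde v(0,\cdot)\le g+a$, part (i) gives $v\le\tilde v\le w+a$.
\end{proof}

\section{Homogenization: linear initial data suffice}\label{sec main}

The following is \cite[Theorem 3.1]{DK}, except that $\oH$ is not assumed to be continuous or coercive.

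\begin{theorem}\label{thm main}
Assume {\rm(A1)-(A2)}, {\rm(H1)-(H2)} and that the Cauchy problem is well posed. Assume also either {\rm(H3)} or
\begin{itemize}
\item[(L)] for each $\theta\in\R^d$ there is $\kappa(\theta)$ such that $u_\theta(t,\cdot)$ is $\kappa(\theta)$-Lipschitz for all $t\ge0$.
\end{itemize}
Suppose that \eqref{lin} holds for every $\theta$, with some function $\oH:\R^d\to\R$. Then $\oH$ is continuous. For every $g\in\UC(\R^d)$, equation \eqref{eff} has a unique solution $\ou\in\UC(\overline Q)$ with $\ou(0,\cdot)=g$, and the solutions $u^\eps$ of \eqref{HJe} with datum $g$ converge to $\ou$ locally uniformly in $\overline Q$.
\end{theorem}

Set $m_\theta:=\mu_{\kappa(\theta)}$ under (L), and $m_\theta:=\mu_\infty$ under (H3). The alternative between the two conditions enters only through the next statement.

\begin{prop}\label{prop key}
In the setting of Theorem \ref{thm main}, both $z=u^\eps-u^\eps_\theta$ and $z=u^\eps_\theta-u^\eps$ satisfy
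\begin{equation}\label{key}
\partial_tz-\eps\tr\big(A(x/\eps)D^2z\big)\le m_\theta(|Dz|)\quad\text{in }Q .
\end{equation}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm main}]
By Corollary \ref{cor barrier}, the upper and lower limits $u^*\ge u_*$ of $u^\eps$ belong to $\K(g)$. By \eqref{lin}, the two functions in Proposition \ref{prop key} have upper limits $u^*-\ell_\theta$ and $\ell_\theta-u_*$. Since $\eps A(\cdot/\eps)\to0$ uniformly, stability turns \eqref{key} into the viscosity inequalities
\begin{equation}\label{limit}
\partial_tu^*+\oH(\theta)\le m_\theta(|Du^*-\theta|),\qquad
\partial_tu_*+\oH(\theta)\ge-m_\theta(|Du_*-\theta|),
\end{equation}
valid for every $\theta$. Given a test function, let $\theta$ be its spatial gradient at the contact point. The right-hand side then vanishes. Thus $u^*$ is a subsolution and $u_*$ a supersolution of \eqref{eff}.

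For the datum $\langle\theta',x\rangle$, \eqref{limit} reads $|\oH(\theta)-\oH(\theta')|\le m_\theta(|\theta'-\theta|)$. So $\oH$ is continuous, and Corollary \ref{cor comp}(ii) applies to \eqref{eff}. It gives $u^*\le u_*$, which means that $u^\eps$ converges locally uniformly to a solution $\ou\in\K(g)$. The same corollary gives uniqueness in $\UC(\overline Q)$ and, for $h\ge0$ and $y\in\R^d$,
\[
\sup_{\overline Q}|\ou(\cdot+h,\cdot+y)-\ou|\le\sup_{\R^d}|\ou(h,\cdot+y)-g| .
\]
The right-hand side tends to $0$ with $(h,y)$, so $\ou\in\UC(\overline Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key} under {\rm(L)}]
By scaling, $u^\eps_\theta$ is $\kappa(\theta)$-Lipschitz in $x$. Apply Lemma \ref{lem diff} to \eqref{HJe}.
\end{proof}

\begin{remark}
The only use made of (H2) is to bound $H$ on the sets $\R^d\times B_R$. Lemma \ref{lem barrier}, applied to $\pm u_\theta$ with $f$ linear, shows that $\alpha(|\theta|)\le\oH(\theta)\le\beta(|\theta|)$. Thus $\oH$ inherits coercivity from $H$.
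\end{remark}

\begin{remark}\label{rem structure}
The comparison theorem invoked in \cite{DK} under (H3) assumes \cite[(3.14)]{CIL}. That condition implies, locally in $x,y$ and for some modulus $\omega$,
\begin{equation}\label{structure}
H(y,n(x-y))-H(x,n(x-y))\le\omega\big(n|x-y|^2+|x-y|\big)\qquad\text{for all }n>0 .
\end{equation}
This is just what is needed to pass to the limit in \eqref{last} without a bound on $p$. So under (H3) and \eqref{structure}, Lemma \ref{lem diff} holds with $\kappa=\infty$ and the proof is already complete. However, (H1)-(H3) do not imply \eqref{structure}. An example is $c(x)|p|$, with $1\le c\le2$ uniformly continuous but not locally Lipschitz. The rest of this section serves only to dispense with \eqref{structure}.
\end{remark}

From now on in this section we assume (H3), in addition to the standing hypotheses and well-posedness. Call a $C^2$ function $\psi$ \emph{admissible} where $\partial_t\psi-\tr(AD^2\psi)\ge\mu_\infty(|D\psi|)$. If $u$ solves (HJ$_1$) and $\psi$ is admissible, then $u-\psi$ is a subsolution and $u+\psi$ a supersolution, as one sees by moving $\psi$ into the test function.

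\begin{lemma}\label{lem insert}
Let $v,w\in C(\overline Q)$ be a subsolution and a supersolution of {\rm(HJ$_1$)} with $0\le w-v\le C$. Then there is a continuous solution $U$ in $Q$ with $v\le U\le w$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop key} under {\rm(H3)}]
We may take $\eps=1$. Let $u_1,u_2$ be the solutions with data $g_1,g_2\in\UC(\R^d)$, and suppose that \eqref{key} fails for $u_1-u_2$. Then there are a closed ball $B\subset Q$ and a function $\phi$, admissible in $B$, such that $u_1-u_2-\phi$ has a strict maximum over $B$ at the center. After adding a constant to $\phi$, we have $u_1-\phi>u_2$ at the center and $u_1-\phi<u_2$ on $\partial B$.

Let $v:=\max\{u_2,u_1-\phi\}$ in $B$ and $v:=u_2$ elsewhere. This is a continuous subsolution, and for large $C$ it lies below the supersolution $w:=u_2+Ct/(1+t)$. The solution $U$ given by Lemma \ref{lem insert} extends continuously to $t=0$, belongs to $\K(g_2)$ and differs from $u_2$. This contradicts uniqueness.
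\end{proof}

\begin{proof}[Proof of Lemma \ref{lem insert}]
We narrow the gap between $v$ and $w$, allowing jumps in time along the way. Call a function on $Q$ \emph{piecewise continuous} if, for some $h=2^{-j}$ and $t_k:=kh$, its restriction to each slab $(t_k,t_{k+1}]\times\R^d$ extends continuously to the closure. If such a function is a subsolution inside the slabs and only jumps downwards, it is a subsolution in $Q$. Indeed, it is upper semicontinuous, and a strict contact at time $t_k$ is handled by adding $\lambda/(t_k-t)$ to the test function for $t<t_k$ and letting $\lambda\to0^+$. The same goes for supersolutions and upward jumps.

For $\delta>0$, the function $\psi=\psi_\delta:=\delta\rho(x)+(\Lambda^2\delta+\mu_\infty(\delta))t$ is admissible, and $\psi\ge\delta$.

\smallskip
\noindent\emph{Claim. If $v,w$ are a piecewise continuous subsolution and supersolution with $0\le w-v\le C$, there is another such pair with $v\le v'\le w'\le w$ and $w'-v'\le2\psi_\delta$.}
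\smallskip

Granting the claim, apply it successively with $\delta=1,\frac12,\frac13,\dots$ Since $\psi_\delta\to0$ locally uniformly, the resulting subsolutions and supersolutions converge locally uniformly to one function $U$. It is both upper and lower semicontinuous, and it is a solution by stability.

To prove the claim, choose an integer $R\ge1$ such that $\psi\ge C+\delta$ whenever $\max\{t,|x|\}\ge R-1$. Let $\pi$ be the projection onto $\overline B_R$ and $E:=(0,R]\times\overline B_R$. Take a step $h=2^{-j}$ finer than those of $v$ and $w$. Set $z(0,\cdot):=0$. Recursively, for $t_k<R$, let $z$ on $(t_k,t_{k+1}]\times\R^d$ be the solution which starts at time $t_k$ from the uniformly continuous datum
\begin{equation}\label{clamp}
z(t_k^+,x):=\operatorname{median}\big\{v(t_k^+,\pi x),\ z(t_k,\pi x),\ w(t_k^+,\pi x)\big\}.
\end{equation}
This datum lies between $v(t_k^+,\pi\,\cdot)$ and $w(t_k^+,\pi\,\cdot)$, which have a modulus of continuity independent of $h$ and $k$. By Corollary \ref{cor barrier}, on the $k$-th slab
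\[
v(t_k^+,\pi x)-\delta/2-Mh\le z(t,x)\le w(t_k^+,\pi x)+\delta/2+Mh,
\]
with $M$ independent of $h$ and $k$. We can therefore fix $h$ so small that $v-\delta\le z\le w+\delta$ in $E$. Define
\[
v':=\max\{v,z-\psi\},\qquad w':=\min\{w,z+\psi\}\qquad\text{in }E,
\]
and $(v',w'):=(v,w)$ outside $E$. Since $\psi\ge\delta$, we have $v'\le w'$. Wherever $\psi\ge C+\delta$ we have $(v',w')=(v,w)$. It follows that $w'-v'\le2\psi$ in all of $Q$. It also follows that $v',w'$ are piecewise continuous, and that they are a subsolution and a supersolution inside each slab.

It remains to check the jumps. On $\overline B_R$, \eqref{clamp} gives $z(t_k^+,\cdot)\le\max\{z(t_k,\cdot),v(t_k^+,\cdot)\}$, and upper semicontinuity gives $v(t_k^+,\cdot)\le v(t_k,\cdot)$. Hence $v'$ only jumps downwards. Symmetrically, $w'$ only jumps upwards.
\end{proof}

\section{Homogenization for pinned Hamiltonians}\label{sec appl}

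In this section $d=1$ and $A$ satisfies (A1)-(A2). Let $\mathcal H$ be the class of Hamiltonians for which there are $\gamma>1$ and $c>0$ such that, for all $x,y,p,q$,
\begin{gather*}
c^{-1}|p|^\gamma-c\le H(x,p)\le c(|p|^\gamma+1),\qquad |H(x,p)-H(y,p)|\le c(|p|^\gamma+1)|x-y|,\\
|H(x,p)-H(x,q)|\le c(|p|+|q|+1)^{\gamma-1}|p-q| .
\end{gather*}
For $H\in\mathcal H$ the Cauchy problem is well posed and (L) holds. This comes from \cite[Theorems 3.1 and 3.2]{D}, as recorded in \cite[Theorem 2.8]{DK}, and is used only for the present application. Following \cite{DK}, we say that $H$ is \emph{pinned} at $p_0$ if $H(\cdot,p_0)$ is constant.

\begin{theorem}\label{thm pinned}
Let $H\in\mathcal H$ be pinned at $p_1<\dots<p_n$, and let $I_0,\dots,I_n$ be the closed intervals into which these points divide $\R$. For each $i$, let $H_i\in\mathcal H$ agree with $H$ on $\R\times I_i$, and suppose that the equation with Hamiltonian $H_i$ satisfies \eqref{lin} for all $\theta$, with a function $\oH_i$. Then \eqref{HJe} homogenizes, and $\oH=\oH_i$ on $I_i$. If moreover $H\le H_i$ for all $i$, then $\oH=\min_i\oH_i$.
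\end{theorem}

The reason is that slopes cannot cross a pinning point.

\begin{prop}\label{prop mono}
Let $H$ satisfy {\rm(H1)} and be pinned at $p_0$, and let $u\in\K(g)$ solve {\rm(HJ$_1$)}. If $g(x)-p_0x$ is nondecreasing (nonincreasing), then so is $x\mapsto u(t,x)-p_0x$ for every $t$.
\end{prop}

\begin{proof}
Subtracting an affine function from $u$, and changing its sign if necessary, we may assume that $p_0=0$, $H(\cdot,0)\equiv0$ and $g$ is nondecreasing. Suppose that $u(\bar t,\bar x)>u(\bar t,\bar y)$ with $\bar x<\bar y$ and $\bar t<T$. On the set $\{0\le t<T,\ 0\le s\le T,\ x\le y\}$ consider
\[
\Phi_k:=u(t,x)-u(s,y)-\lambda\big(\rho(x)+\rho(y)\big)-\frac{\delta}{T-t}-k(t-s)^2 .
\]
Fix $\delta>0$ and then $\lambda>0$ so small that $\Phi_k>0$ at $t=s=\bar t$, $(x,y)=(\bar x,\bar y)$, and that $r:=\lambda\Lambda^2+\mu_0(\lambda)<\delta/(2T^2)$.

Since $g$ is nondecreasing, $u(t,x)-u(s,y)$ is bounded above on this set. So $\Phi_k$ has maximum points, and along a subsequence $k\to\infty$ they converge to a point with $s=t<T$ and $u(t,x)>u(t,y)$. At that point $x<y$ and $t>0$. Hence for some $k$ the maximum is interior. Testing $u$ at $(t,x)$ and at $(s,y)$ separately gives
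\[
\delta/T^2+2k(t-s)\le r,\qquad 2k(t-s)\ge-r,
\]
which contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pinned}]
Write $u_{\theta,j}$ for the solution with Hamiltonian $H_j$ and datum $\theta x$, and let $\theta\in I_i$. By Proposition \ref{prop mono}, used at the finite endpoints of $I_i$, all difference quotients of $u_\theta(t,\cdot)$ lie in $I_i$. So does the $x$-derivative of any test function at a contact point. Therefore $u_\theta$ solves the equation with Hamiltonian $H_i$, and $u_\theta=u_{\theta,i}$ by uniqueness. Thus \eqref{lin} holds with $\oH(\theta)=\oH_i(\theta)$, and Theorem \ref{thm main} applies.

If $H\le H_j$, then $u_{\theta,j}$ is a subsolution for $H$. Corollary \ref{cor comp}(i) gives $u_{\theta,j}\le u_\theta$, whence $\oH\le\oH_j$.
\end{proof}

\begin{remark}
Theorem \ref{thm pinned} is deterministic, so in the stationary ergodic setting it can be applied to each realization. With $n=1$ it gives \cite[Theorem 4.2]{DK}. In \cite[Theorem 4.10]{DK}, the random Hamiltonian is convex in $p$ on each $I_i$, or level-set convex if $A\equiv0$. Let $\pi_i$ be the projection onto $I_i$ and take
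\[
H_i(x,p,\omega):=H(x,\pi_ip,\omega)+C\big(|p-\pi_ip|+|p-\pi_ip|^\gamma\big).
\]
For $C$ large these Hamiltonians are stationary, belong to $\mathcal H$, and are convex (respectively, level-set convex) on all of $\R$. Such Hamiltonians homogenize almost surely by the results \cite{AT,DS} on which \cite{DK} also relies. By Theorem \ref{thm pinned}, so does $H$.
\end{remark}

\end{document}
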